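\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newenvironment{rem}{\vspace{3mm}\noindent{\bf Remark.}}{\vspace{3mm}}

\newcommand{\Pf}{\noindent{\it Proof}}
\newcommand{\ed}{\qed\vspace{3mm}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\mg}{\mathfrak{m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\und}{\underline}
\newcommand{\ra}{\rightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\xis}{\xi^{\bullet}}
\newcommand{\des}{\delta^{\bullet}}

\title[$A_{\infty}$-structures and resolutions]
{$A_{\infty}$-structures, resolutions and the variation of cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

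\begin{document}
\maketitle

\centerline{Introduction}

\medskip

This note gives a short proof of the main result of A.~Polishchuk's paper
\cite{P}, the description of the cohomology of a formal family of coherent
sheaves by higher products (\cite{P}, Thm.~2.7 in the arXiv numbering).
It also gives an independent elementary proof of his theorem on
Brill-Noether loci (\cite{P}, Thm.~0.1). Both are proved in their original
generality.

Let $X$ be a projective scheme over a field $k$ and let $\FF$ be a coherent
sheaf on $X$. The $A_{\infty}$-structure on $D^b(X)$ determines a complete
local ring $R$, a deformation $\FF_R$ of $\FF$ on $X\times\Spec(R)$, and, for
every $\GG\in D^b(X)$, a differential on $\Ext^*(\GG,\FF)\otimes R$. All three
are obtained by inserting a universal class $\xi\in\Ext^1(\FF,\FF)\otimes R$
into the higher products. Polishchuk's theorem, Theorem \ref{mainthm} below,
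says that the resulting complex represents
$Rp_{2*}R\und{\Hom}(p_1^*\GG,\FF_R)$. Its prototype is a theorem of M.~Green
and R.~Lazarsfeld (\cite{GL}, Thm.~3.2).

The proof in \cite{P} moves the deformed complex to the dg-algebra of
endomorphisms of an injective resolution, computes there with a bicomplex, and
moves the answer back. For this it develops the completed cobar construction
of $A_{\infty}$-algebras and modules and its homotopy invariance
(Props.~2.1--2.4), and it uses the theorem that quasiisomorphisms of
$A_{\infty}$-modules are homotopy equivalences. Later work on related
questions also compares deformations in the minimal model with deformations in
a dg-model. See \cite{ELO}, \cite{Toda} and \cite{Kaw} for versal families,
and the work of N.~Budur and M.~Rubi\'o \cite{BR} for cohomology jump ideals
in characteristic zero.

Our observation is that the deformation need not be moved at all. Instead we
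bring an ordinary resolution $(P,\delta)$ of $\GG$, together with its
augmentation $\eps$, into the minimal model. This takes place over $k$ and
does not involve $\xi$ or $R$. The isomorphism of the theorem is then given by
one formula:
$$x\mapsto\sum\pm\, m(\xi,\ldots,\xi,x,\eps,\delta,\ldots,\delta).$$
This is a chain map by the $A_{\infty}$-constraint, and it is a
quasiisomorphism because it is one modulo the maximal ideal. No cobar
construction or homotopy theory of $A_{\infty}$-modules is needed, and the
comparison involves only complexes of finite free $R$-modules.

The tools are standard. Viewing a resolution as a twisted complex goes back to
A.~Bondal and M.~Kapranov \cite{BK} and, for $A_{\infty}$-categories, to
M.~Kontsevich \cite{Kon} (see \cite{Seidel}, section 3). For the insertion of
Maurer-Cartan elements into higher products see \cite{F}. Our only lemma is a
variant of the known fact that a twisted complex is isomorphic to its
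convolution, and we prove it in full.

Now let $C$ be a smooth projective curve over $k$ and let $E$ be a vector
bundle on $C$. In the moduli space $U(n,d)$ of stable bundles of rank $n$ and
degree $d$, the condition $h^0(V\otimes E)>r$ defines the twisted
Brill-Noether locus $W^r_{n,d}(E)$.

\begin{thm}[\cite{P}, Thm.~0.1]\label{BNthm}
Let $V$ be a stable bundle of rank $n$ and degree $d$ for which the Petri map
$$\mu_{V,E}:H^0(V\otimes E)\otimes H^0(V^{\vee}\otimes E^{\vee}\otimes\omega)
\ra H^0(V\otimes V^{\vee}\otimes\omega)$$
is injective. Using Serre duality, regard $\mu_{V,E}$ as a matrix of linear
forms on $T=\Ext^1(V,V)$, and put $h=h^0(V\otimes E)$. Then there is a
$k$-isomorphism between the formal neighborhoods of $V$ in $U(n,d)$ and of $0$
in $T$ which, for every $r<h$, identifies $W^r_{n,d}(E)$ with the zero scheme
of the minors of size $h-r$ of $\mu_{V,E}$.
\end{thm}

In \cite{P} this is deduced from Theorem \ref{mainthm}. In characteristic zero
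Budur reproved it, for all $r$ simultaneously, by means of $L_{\infty}$ pairs
(\cite{B}; see also \cite{BD}). Both \cite{P} and \cite{B} note that an
elementary argument is available when $n=1$ and $E=\OO_C$. In section
\ref{BNsec} we prove the general case by Gaussian elimination in a \v{C}ech
complex. That section uses no higher products and can be read on its own.

\section{$A_{\infty}$-structures}

\subsection{Conventions}\label{convsec}

For every $Y\in D^b(X)$ fix a bounded below complex $I_Y$ of injective
$\OO_X$-modules representing $Y$. If $Y$ is a sheaf, we take an injective
resolution in degrees $\ge 0$, so that $Y\subset I_Y^0$. We write $|a|$ for
the degree of $a$, and $\partial\phi=d\phi-(-1)^{|\phi|}\phi d$ for the
differential on graded maps between complexes.

Fix any $A_{\infty}$-structure $(m_n)$ on $D^b(X)$ in the canonical homotopy
class, that is, any minimal model in the sense of Kadeishvili
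(\cite{Kad}, \cite{Keller}) of the dg-category formed by the $I_Y$. Let us
spell out what this means. As usual, we replace $m_n$ by
$$b(a_1,\ldots,a_n)=(-1)^{\sum_j(n-j)|a_j|}m_n(a_1,\ldots,a_n),$$
where $a_j\in\Ext^*(Y_j,Y_{j-1})$. This operation has degree $2-n$. It is zero
for $n\le 1$, and $b(a_1,a_2)=(-1)^{|a_1|}a_1a_2$. With
$\sigma_i=|a_1|+\ldots+|a_i|-i$, the $A_{\infty}$-constraint reads
\begin{equation}\label{A}
\sum_{0\le i<j\le n}(-1)^{\sigma_i}
b(a_1,\ldots,a_i,b(a_{i+1},\ldots,a_j),a_{j+1},\ldots,a_n)=0.
\end{equation}
Being a minimal model means that there is an $A_{\infty}$-functor
$Y\mapsto I_Y$ inducing the identity on the $\Ext$-spaces. Thus there are
multilinear operations $f(a_1,\ldots,a_n)\in\Hom^*(I_{Y_n},I_{Y_0})$ of degree
$1-n$, such that $f(a)$ is a cocycle representing $a$ and
\begin{multline}\label{B}
\sum_{0\le i<j\le n}(-1)^{\sigma_i}
f(a_1,\ldots,a_i,b(a_{i+1},\ldots,a_j),a_{j+1},\ldots,a_n)\\
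=\partial f(a_1,\ldots,a_n)+\sum_{0<i<n}(-1)^{|f(a_1,\ldots,a_i)|}
f(a_1,\ldots,a_i)\circ f(a_{i+1},\ldots,a_n).
\end{multline}
These two identities are all that we use about $A_{\infty}$-structures.

We also admit formal finite direct sums of sheaves as objects. Their
resolutions are the direct sums of the chosen ones, and $b$ and $f$ are
extended by the rule of matrix multiplication. This preserves (\ref{A}) and
(\ref{B}).

In a list of arguments, $a^l$ stands for $l$ consecutive copies of $a$, and
$a^{\bullet}$ indicates the sum over all $l\ge 0$. For example,
$b(y,a^{\bullet})=b(y,a)+b(y,a,a)+\ldots$.

\subsection{Resolutions as twisted complexes}\label{ressec}

Let $\GG\in D^b(X)$ and let $q:P\ra I_{\GG}$ be a quasiisomorphism, where $P$
is a bounded above complex of (formal sums of) coherent sheaves. Define
$\delta$ to be $(-1)^id_P$ on $P^i$. Each component of $\delta$ is a morphism
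of degree $0$ between sheaves. We have
\begin{equation}\label{delta}
b(\delta^l)=0\quad\text{for all } l,
\end{equation}
because $\delta\circ\delta=0$ and there are no negative $\Ext$'s between
sheaves.

For $Y\in D^b(X)$ put
$$K(Y)=\bigoplus_{i,j}\Ext^j(P^i,Y),$$
with the summand $\Ext^j(P^i,Y)$ in total degree $j-i$. Here $i$ is bounded
above and $j$ is bounded below, so each total degree has finitely many
summands. Every extra argument $\delta$ in $b$ or $f$ lowers $j$ by one, so
all sums over $\des$ below are finite. By (\ref{A}) and (\ref{delta}), the map
$y\mapsto b(y,\des)$ is a differential on $K(Y)$.

\begin{lem}\label{reslem}
There is a cocycle $\eps\in K(\GG)$ of total degree $0$ such that for every
$Y\in D^b(X)$ the map
$$\Ext^*(\GG,Y)\ra K(Y):\ x\mapsto b(x,\eps,\des)$$
is a quasiisomorphism, the source having zero differential.
\end{lem}

\Pf. Write $|_P$ for restriction to the subsheaves $P^i\subset I^0_{P^i}$, and
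consider the map
$$\rho:K(Y)\ra\Hom^*(P,I_Y):\ y\mapsto f(y,\des)|_P.$$
By the choice of signs in $\delta$, the differential of the target is
$\partial\phi=d\phi+(-1)^j\phi\delta$ for $\phi:P^i\ra I_Y^j$. On $P^i$ the
differential of $I_{P^i}$ vanishes, $f(\delta)$ equals $\delta$, and
$f(\delta^l)$ vanishes for $l>1$, since it has negative degree. Therefore
(\ref{B}), applied to $(y,\des)$ and restricted to $P$, becomes
$$\rho(b(y,\des))=\partial\rho(y).$$
So $\rho$ is a chain map. Filter both complexes by the subcomplexes where
$i\le\mathrm{const}$. These filtrations are finite in each degree. On the
successive quotients $\rho$ is the map $\Ext^*(P^i,Y)\ra\Hom^*(P^i,I_Y)$ that
sends a class to a cocycle representing it. Hence $\rho$ is a
quasiisomorphism.

Taking $Y=\GG$, choose a cocycle $\eps$ such that $\rho(\eps)$ is homotopic to
$q$. Now apply (\ref{A}) and (\ref{B}) to $(x,\eps,\des)$, using
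$b(\eps,\des)=0$. The first identity says that $b(x,\eps,\des)$ is a cocycle.
The second, restricted to $P$ as before, says that
$$\rho(b(x,\eps,\des))=
\partial\bigl(f(x,\eps,\des)|_P\bigr)+(-1)^{|x|}f(x)\circ\rho(\eps).$$
So on cohomology our map followed by $\rho$ is, up to sign, the composition
with $q$. The latter is bijective, because $q$ is a quasiisomorphism and $I_Y$
is a bounded below complex of injectives.
\ed

\section{Formal deformations}

\subsection{The canonical deformation of a sheaf}\label{defsec}

In this subsection we recall from \cite{P} the objects that enter the theorem.
Let $\FF$ be a coherent sheaf on $X$ and let $\OO_X(1)$ be an ample line
bundle with $H^i(X,\FF(n))=0$ for $i,n>0$. Choose a basis $e_1,\ldots,e_N$ of
$\Ext^1(\FF,\FF)$, let $t_1,\ldots,t_N$ be the dual basis, and put
$\xi=\sum_i e_i\otimes t_i$. We extend $b$ multilinearly over power series.
The ring $R$ is the quotient of $k[[t_1,\ldots,t_N]]$ by the coordinates of
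$b(\xis)$ with respect to a basis of $\Ext^2(\FF,\FF)$. Thus
\begin{equation}\label{xi}
b(\xis)=0\quad\text{in }\Ext^2(\FF,\FF)\otimes R.
\end{equation}
Let $\mg$ be the maximal ideal of $R$. All sums over $\xis$ converge
$\mg$-adically. Since $|\xi|=1$, the arguments $\xi$ change neither the degree
of a product nor the signs in (\ref{A}).

For $\GG\in D^b(X)$ the complex $F_{\FF}(\GG)$ is $\Ext^*(\GG,\FF)\otimes R$
with the differential
$$c(x)=b(\xis,x).$$
Applying (\ref{A}) to $(\xis,x)$ and using (\ref{xi}) we get $c^2=0$.

Next, let $S=k\oplus\bigoplus_{n>0}H^0(X,\OO_X(n))$, so that
$X=\operatorname{Proj}(S)$, and let
$$M=\bigoplus_{n>0}M_n,\qquad M_n=\Hom(\OO_X(-n),\FF)\otimes R.$$
For $s\in M_n$ and $a\in S_l=\Hom(\OO_X(-n-l),\OO_X(-n))$, where $l>0$, set
$$s*a=b(\xis,s,a).$$
Applying (\ref{A}) to $(\xis,s,a,a')$ we get $(s*a)*a'=s*(aa')$, because
$b(\xis,s)$ and $b(\xis,s,a,a')$ have degrees $1$ and $-1$ and so vanish. Thus
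$M$ is a graded $S\otimes R$-module. The deformation $\FF_R$ is the associated
sheaf on $X_R=X\times\Spec(R)$.

Written in terms of $m_n$, the terms of $b(\xis)$, $c(x)$ and $s*a$ with $n$
copies of $\xi$ acquire the signs $(-1)^{\binom n2}$, $(-1)^{\binom{n+1}2}$
and $(-1)^{\binom n2}$. So these are exactly the formulas of \cite{P},
sections 2.1 and 2.4, over the ring denoted there by $R=R(\FF)^{ab}$.

The $S$-module $M/\mg M=\bigoplus_{n>0}H^0(X,\FF(n))$ is finitely generated.
By Nakayama's lemma in each degree, $M$ is finitely generated over
$S\otimes R$. Hence $\FF_R$ is coherent, and Serre's theorems give $n_0>0$
such that
\begin{equation}\label{Serre}
M_n\stackrel{\sim}{\ra}H^0(X_R,\FF_R(n)),\qquad H^{>0}(X_R,\FF_R(n))=0
\qquad\text{for } n\ge n_0,
\end{equation}
compatibly with the action of $S$. (See \cite{EGA}, 2.2.1 and 2.3.1. The ample
case reduces to the very ample one by splitting $M$ according to the residue
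of $n$ modulo a sufficiently divisible integer.)

\subsection{The comparison map}

Let $p_1$ and $p_2$ be the projections of $X_R$ to $X$ and $\Spec(R)$.

\begin{thm}[\cite{P}, Thm.~2.7]\label{mainthm}
For every $\GG\in D^b(X)$ the complexes $F_{\FF}(\GG)$ and
$Rp_{2*}R\und{\Hom}(p_1^*\GG,\FF_R)$ are isomorphic in the derived category of
$R$-modules.
\end{thm}

\Pf. Choose a bounded above resolution $P$ of $\GG$ by finite sums of the line
bundles $\OO_X(-n)$ with $n\ge n_0$. Let $\delta$, $K$ and $\eps$ be as in
section \ref{ressec}. Since $\Ext^j(P^i,\FF)=0$ for $j\neq 0$, we have
$K(\FF)=\bigoplus_i\Hom(P^i,\FF)$. By (\ref{Serre}), the object
$Rp_{2*}R\und{\Hom}(p_1^*\GG,\FF_R)$ is represented by
$$\Hom^*(p_1^*P,\FF_R)=K(\FF)\otimes R$$
with the differential $s\mapsto s*\delta$. Note that
$s*\delta=b(\xis,s,\des)$, because $b(\xis,s,\delta^l)$ has degree $1-l$ and
so vanishes for $l\neq 1$. Define
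$$\theta:F_{\FF}(\GG)\ra K(\FF)\otimes R,\qquad
\theta(x)=(-1)^{|x|}\,b(\xis,x,\eps,\des).$$

Apply (\ref{A}) to $(\xis,x,\eps,\des)$. The terms whose inner product does
not involve $x$ add up to zero, since $b(\xis)=0$, $b(\eps,\des)=0$ and
$b(\delta^l)=0$. In the remaining terms the inner product either ends at $x$
or involves both $x$ and $\eps$. This gives
$$b(\xis,c(x),\eps,\des)+b(\xis,b(\xis,x,\eps,\des),\des)=0,$$
that is, $\theta(c(x))=\theta(x)*\delta$. So $\theta$ is a chain map.

The cone $Z$ of $\theta$ is a complex of finite free $R$-modules, and
$Z/\mg Z$ is acyclic by Lemma \ref{reslem}. Lift a contracting homotopy of
$Z/\mg Z$ to an $R$-linear map $u:Z\ra Z$ of degree $-1$. Then $d_Zu+ud_Z$ is
the identity modulo $\mg$, so it is an automorphism of the complex $Z$. It is
also homotopic to zero. Hence $Z$ is acyclic and $\theta$ is a
quasiisomorphism.
\ed

\begin{rem}
If $\GG$ is a sheaf and $P$ is concentrated in degrees $\le 0$, then $\eps$ is
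just the augmentation $P^0\ra\GG$. In this case the isomorphism sends
$x\in\Ext^j(\GG,\FF)$ to
$(-1)^j\,b(\xis,x,\eps,\delta^j)\in\Hom(P^{-j},\FF)\otimes R$.
\end{rem}

\section{Vector bundles on curves}

\subsection{Brill-Noether loci}\label{BNsec}

We use the same two standard facts as \cite{P}, section 3.1. First, $U(n,d)$
is smooth at $V$, and first order deformations of $V$ identify its tangent
space there with $T=H^1(V\otimes V^{\vee})$ (see \cite{HL}, section 4.5).
The second fact is the definition of the scheme $W^r_{n,d}(E)$. Let $\VV$ be a
family of stable bundles over a Noetherian local $k$-algebra $A$, and let the
complex $A^{v_0}\ra A^{v_1}$ represent $R\Gamma(\VV\otimes E)$. Then the
pull-back of $W^r_{n,d}(E)$ to $\Spec(A)$ is defined by the minors of size
$v_0-r$ of this map. They generate a Fitting ideal of $H^1(\VV\otimes E)$, so
the choice of the complex does not matter.

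\medskip

\noindent
{\it Proof of Theorem \ref{BNthm}}.
Cover $C$ by two affine open subsets $C_0$ and $C_1$ with intersection
$C_{01}$. Represent a basis of $T$ by endomorphisms $\eta_1,\ldots,\eta_N$ of
$V|_{C_{01}}$. Let $t_1,\ldots,t_N$ be the dual basis, let
$R=k[[t_1,\ldots,t_N]]$ with maximal ideal $\mg$, and put
$\eta=\sum_i t_i\eta_i$. For each $A=R/\mg^j$, glue $V|_{C_0}\otimes A$ and
$V|_{C_1}\otimes A$ by the automorphism $1+\eta$. This gives compatible
families $V_A$, hence a homomorphism $\widehat{\OO}_{U(n,d),V}\ra R$. By the
choice of the $\eta_i$ it is bijective on tangent spaces. As both rings are
power series rings, it is an isomorphism.

The \v{C}ech complex of $V_A\otimes E$ is
$$L^0\otimes A\ra L^1\otimes A:\ (s_0,s_1)\mapsto(1+\eta)s_1-s_0,$$
where $L^0\ra L^1$ is the \v{C}ech complex of $V\otimes E$. Choose splittings
of vector spaces $L^i=H^i(V\otimes E)\oplus B$ in which the differential of
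the latter complex is $0\oplus\id_B$. Then the deformed differential is a
block matrix
$$\begin{pmatrix}\mu&\beta\\ \gamma&1+\alpha\end{pmatrix},$$
where $\mu,\alpha,\beta,\gamma$ are linear forms in the $t_i$ with operator
coefficients. The block $\mu$ sends $s\in H^0(V\otimes E)$ to the class of
$\eta s$. So it is the cup-product, which by Serre duality is the matrix
$\mu_{V,E}$. Since $\alpha$ is nilpotent over $A$, the block $1+\alpha$ is
invertible. Eliminating it by row and column operations, we see that
$R\Gamma(V_A\otimes E)$ is represented by the map
$H^0(V\otimes E)\otimes A\ra H^1(V\otimes E)\otimes A$ with the matrix
$$\Delta=\mu-\beta(1+\alpha)^{-1}\gamma
=\mu-\beta\gamma+\beta\alpha\gamma-\ldots.$$
This series is a finite matrix over $R$, independent of $j$, with linear part
$\mu$. Its minors of size $h-r$ generate the ideal of $W^r_{n,d}(E)$ modulo
every $\mg^j$, and hence in $R$, by Krull's intersection theorem.

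The injectivity of $\mu_{V,E}$ means that the entries $\mu_{ab}\in T^*$ are
linearly independent. Complete them to a basis of $T^*$. The substitution that
sends $\mu_{ab}$ to $\Delta_{ab}$ and fixes the other basis elements is the
identity on $\mg/\mg^2$, so it is an automorphism of $R$. It takes every minor
of $\mu$ to the corresponding minor of $\Delta$.
\ed

\begin{rem}
The final change of coordinates is the one used in \cite{P} and \cite{B}. What
is simplified is the construction of $\Delta$. Modulo $\mg^2$ our gluing is
the classical computation of the tangent space to $W^r_d$ (\cite{ACGH}, IV.4),
and the series for $\Delta$ is the two-term case of the homological
perturbation formula. Since only Artinian bases occur, no determinantal
description on a Zariski neighborhood of $V$ is required. For line bundles on
hyperelliptic curves a matrix of the same size is constructed in \cite{BD2} by
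a different method, also without higher products.
\end{rem}

\end{document}
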